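\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Theorem~\ref{thm:main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\dres}{\mathrm{dres}_\lambda}

\title[A short proof for twisted Mahler discrete residues]
{A short proof that twisted Mahler discrete residues decide summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

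\begin{document}

\begin{abstract}
For integers $p\geq 2$ and $\lambda$, Arreche and Zhang attached to each rational function $f(x)$ a family of twisted Mahler discrete residues, and proved that these all vanish exactly when $f(x)=p^\lambda g(x^p)-g(x)$ for a rational function $g(x)$. We give a short self-contained proof of their theorem, for the same residues and every $\lambda$. The principal parts of $g$ must obey a first-order recurrence with a constant triangular matrix. We allow this recurrence to produce infinitely many poles, and find that the residues record whether it can be started and whether it stops. Neither Mahler dispersion nor reduction to a remainder is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A rational function has a rational antiderivative precisely when its residues are zero. Chen and Singer \cite{CS12} found discrete residues that do the same job for the rational summation problem of Abramov \cite{Abr71} and for its $q$-analogue. Arreche and Zhang carried this idea over to the substitution $x\mapsto x^p$, first in \cite{AZ22} and then in a twisted form in \cite{AZ23}. These developments are surveyed in \cite{Arr25}.

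Throughout, $\K$ is an algebraically closed field of characteristic zero and $p\geq 2$ is an integer. Given $\lambda\in\Z$, one calls $f\in\K(x)$ \emph{$\lambda$-Mahler summable} when the equation
\[f(x)=p^\lambda g(x^p)-g(x)\]
has a solution $g\in\K(x)$. The factor $p^\lambda$ appears when one applies powers of $x\frac{d}{dx}$ to a Mahler equation, so this question is basic to the study of differential relations among Mahler functions \cite[\S6]{AZ23}. For any one $f$ it can be settled by the algorithm of Chyzak, Dreyfus, Dumas, and Mezzarobba \cite[\S3]{CDDM18}. The main theorem of \cite{AZ23} answers it for all $f$, in terms of explicit vectors built from partial fraction coefficients. We recall these vectors in Section~\ref{sec:residues} and reprove the theorem in Section~\ref{sec:proof}.

\begin{thm}[{\cite[Thm.~1.1]{AZ23}}]\label{thm:main}
Let $\lambda\in\Z$ and $f\in\K(x)$. The $\lambda$-Mahler discrete residues of $f$ all vanish if and only if $f$ is $\lambda$-Mahler summable.
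\end{thm}

The only earlier proof we know is that of \cite{AZ23}, which extends the case $\lambda=0$ treated in \cite{AZ22}. It reduces $f$ to a remainder whose coefficients are the residues, and then uses a theory of Mahler dispersion to show that a non-zero remainder is not summable. For $\lambda\geq 1$ the dispersion criterion has exceptions at roots of unity \cite[\S4]{AZ23}. Handling roots of unity takes a computation of the kernel and the codimension of the image of a cycle map, three further lemmas, and separate arguments for pole orders above, equal to, and below $\lambda$ \cite[\S3 and \S5.3]{AZ23}.

Our strategy is to solve for $g$ and leave $f$ alone. After rescaling each point $\alpha\in\K^\times$ to $1$, the principal parts $\bc(\alpha)$ of $f$ and $\bv(\alpha)$ of $g$ are related by
\[\bv(\alpha)=M\bv(\alpha^p)-\bc(\alpha),\]
where $M$ is injective and does not depend on $\alpha$. So initial values determine $\bv$ at all their iterated $p$-th roots. Past the last pole of $f$ the recurrence is homogeneous, and a non-zero value there generates infinitely many others. Hence $\bv$ comes from a rational function exactly when it vanishes on the level of that last pole, and up to normalization its values on that level are the residues. This is Lemma~\ref{lem:extension}, and it serves for Laurent polynomials, for roots of unity, and for all other poles. At roots of unity the initial values must also solve a triangular system on a cycle, for which the short Lemma~\ref{lem:cycle} suffices.

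The residues and their ingredients, including the telescoping sums in Section~\ref{sec:cycle}, are due to Arreche and Zhang. The step in their work closest to our argument is the proof of \cite[Lem.~5.16]{AZ23}, which follows one leading coefficient through a tree in a special case. Solving an equation $\varphi\circ F-\varphi=u$ from initial values along orbits, subject to a condition on each cycle, is classical; see \cite[\S3]{Lyu12}. Our contribution is to see that this method, applied to whole principal parts, produces the residues of \cite{AZ23} and proves the entire theorem. No result of the cited works is used in the proof.

References to \cite{AZ23} follow the arXiv version of August 2023. One initial condition is misstated there; see Remark~\ref{rem:initial}.

\section{Preliminaries}\label{sec:preliminaries}

Here we fix notation and turn the summability problem into recurrences.

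\subsection{Notation and conventions}

We fix $\lambda\in\Z$, and write $\sigma(g):=g(x^p)$ and $\Delta_\lambda:=p^\lambda\sigma-\mathrm{id}$. We also fix $f\in\K(x)$, with partial fraction decomposition
\begin{equation}\label{eq:partial-fractions}
f=\sum_{j\in\Z}a_jx^j+\sum_{\alpha\in\K^\times}\sum_{k\geq1}\frac{c_k(\alpha)}{(x-\alpha)^k}.
\end{equation}
The first sum is denoted by $f_\infty$. It is the only Laurent polynomial such that $f-f_\infty$ is regular at $0$ and vanishes at $\infty$.

\subsection{Trajectories, trees, and cycles}\label{sec:trees}

The \emph{trajectories} are the set $\{0\}$ and the sets $\{i,ip,ip^2,\dots\}$ with $p\nmid i$. They partition $\Z$. The \emph{orbit} of $\alpha\in\K^\times$ is the sequence $\alpha,\alpha^p,\alpha^{p^2},\dots$. Two points belong to the same \emph{Mahler tree} if their orbits meet, and the trees partition $\K^\times$.

A \emph{torsion} tree $\tau$ is one consisting of roots of unity. Its orbits take finitely many values and meet one another, so they all end in the same \emph{cycle} $\cC(\tau)$. The remaining trees are \emph{non-torsion}. They contain no root of unity, so their orbits never repeat a value.

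\begin{defn}\label{defn:levels}
Let $\tau$ be a tree containing a pole of $f$. If $\tau$ is torsion, put $\tau_0:=\cC(\tau)$. Otherwise put $\tau_0:=\{\rho\}$, where $\rho$ is the first point common to the orbits of all poles of $f$ in $\tau$. The \emph{level} $\tau_n$ is the set of $\alpha$ for which $n$ is the least integer $\geq 0$ with $\alpha^{p^n}\in\tau_0$. The \emph{height} $h$ of $f$ at $\tau$ is the largest $n$ such that $\tau_n$ contains a pole of $f$.
\end{defn}

The levels are finite and disjoint, and every pole of $f$ in $\tau$ lies in one of them. The map $\alpha\mapsto\alpha^p$ sends $\tau_{n+1}$ \emph{onto} $\tau_n$, because at most one of the $p\geq2$ preimages of a point lies in $\tau_0$.

\subsection{Principal parts and the Mahler matrix}\label{sec:matrix}

Let $\mathcal O\subset\K(x)$ be the ring of functions regular at $1$. The vector space $\cS:=\K(x)/\mathcal O$ has basis $(x-1)^{-k}$, $k\geq1$. A subscript $k$ on an element of $\cS$, or on a map into $\cS$, denotes its coordinate of \emph{degree} $k$ in this basis. Since $\sigma(\mathcal O)\subset\mathcal O$, the operator $p^\lambda\sigma$ induces an endomorphism $M$ of $\cS$. The leading term of $(x^p-1)^{-k}$ at $1$ is $p^{-k}(x-1)^{-k}$, so the matrix of $M$ satisfies
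\begin{equation}\label{eq:triangular}
M_{k,s}=0\quad\text{for }k>s,\qquad M_{k,k}=p^{\lambda-k}.
\end{equation}
In particular $M$ is injective.

For $g\in\K(x)$ and $\alpha\in\K^\times$, let $[g](\alpha)\in\cS$ be the class of $g(\alpha x)$. We put $\bc:=[f]$, so that $\bc_k(\alpha)=\alpha^{-k}c_k(\alpha)$.

\begin{lem}\label{lem:local}
The function $f$ is $\lambda$-Mahler summable if and only if, for every trajectory $\theta$ and every tree $\tau$, the systems
\begin{align}
p^\lambda b_{j/p}-b_j&=a_j &&(j\in\theta),\label{eq:trajectory}\\
M\bv(\alpha^p)-\bv(\alpha)&=\bc(\alpha) &&(\alpha\in\tau)\label{eq:tree}
\end{align}
have finitely supported solutions $b:\theta\to\K$ and $\bv:\tau\to\cS$. Here $b_{j/p}:=0$ if $p\nmid j$.
\end{lem}

\begin{proof}
By partial fractions, $g\mapsto(g_\infty,[g])$ is a bijection from $\K(x)$ onto the set of pairs formed by a Laurent polynomial $\sum b_jx^j$ and a finitely supported map $\bv:\K^\times\to\cS$. The operator $\sigma$ preserves Laurent polynomials, regularity at $0$, and vanishing at $\infty$, so $(\Delta_\lambda g)_\infty=\Delta_\lambda(g_\infty)$. Also $(\sigma g)(\alpha x)=g(\alpha^px^p)$, so $[\Delta_\lambda g](\alpha)=M[g](\alpha^p)-[g](\alpha)$. Thus $f=\Delta_\lambda g$ is equivalent to all the systems together. Different systems have no unknown in common, and all but finitely many of them admit the zero solution.
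\end{proof}

\section{The cycle map and its sections}\label{sec:cycle}

In this section we study the part of \eqref{eq:tree} indexed by the cycle $\cC=\cC(\tau)$ of a torsion tree. Let $e:=|\cC|$. The operator $(Ty)(\gamma):=y(\gamma^p)$ on functions $y:\cC\to\K$ satisfies $T^e=1$, and $A:=\frac1e\sum_{j=0}^{e-1}T^j$ sends a function to its average, a constant. Put
\begin{equation}\label{eq:J}
J_k:=\sum_{j=0}^{e-1}\kappa_{k,j}T^j,\qquad
\kappa_{k,j}:=\begin{cases}p^{(\lambda-k)j}/(p^{(\lambda-k)e}-1)&\text{if }k\neq\lambda,\\ (j+1-e)/e&\text{if }k=\lambda.\end{cases}
\end{equation}
Multiplying out gives, with Kronecker's $\delta$,
\begin{equation}\label{eq:inverse}
J_k\,(p^{\lambda-k}T-1)=(p^{\lambda-k}T-1)\,J_k=1-\delta_{k,\lambda}A.
\end{equation}

\begin{defn}[cf.~{\cite[Defs.~3.2 and 3.5]{AZ23}}]\label{defn:section}
The \emph{cycle map} sends $\bd:\cC\to\cS$ to the map $\cD(\bd):\gamma\mapsto M\bd(\gamma^p)-\bd(\gamma)$. For $\omega\in\K$, the \emph{$\omega$-section} $\cI^{(\omega)}(\bc)$ is the unique $\bd:\cC\to\cS$ such that, on $\cC$,
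\begin{equation}\label{eq:section}
\bd_k=J_k\Bigl(\bc_k-\sum_{s>k}M_{k,s}T\bd_s\Bigr)+\delta_{k,\lambda}\,\omega\qquad\text{for all }k\geq1.
\end{equation}
\end{defn}

Existence and uniqueness follow by descending induction on $k$, since any map $\cC\to\cS$ vanishes in all large degrees. If $\lambda\leq0$ then $\omega$ plays no role.

\begin{lem}\label{lem:cycle}
\leavevmode
\begin{enumerate}
\item If $\bd=\cI^{(\omega)}(\bc)$, then $\cD(\bd)_k=\bc_k$ on $\cC$ for every $k\neq\lambda$.
\item If $\cD(\bd)=\bc$ on $\cC$, then $\bd=\cI^{(\omega)}(\bc)$ for some $\omega\in\K$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:triangular}, the equation $\cD(\bd)_k=\bc_k$ reads
\begin{equation}\label{eq:degree-k}
(p^{\lambda-k}T-1)\,\bd_k=\bc_k-\sum_{s>k}M_{k,s}T\bd_s.
\end{equation}
Now use \eqref{eq:inverse}. For $k\neq\lambda$, applying $p^{\lambda-k}T-1$ to \eqref{eq:section} gives \eqref{eq:degree-k}. For every $k$, applying $J_k$ to \eqref{eq:degree-k} gives \eqref{eq:section}, with $\omega=A\bd_\lambda$ if $\lambda\geq1$.
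\end{proof}

\section{Finite support and \texorpdfstring{$\lambda$}{lambda}-Mahler summability}\label{sec:support}

The next lemma says which initial values lead to the finitely supported solutions required by Lemma~\ref{lem:local}.

\begin{lem}\label{lem:extension}
Let $X$ be a disjoint union of finite sets $X_0,X_1,\dots$, and let $\phi$ map each $X_{n+1}$ onto $X_n$. Let $L$ be an injective endomorphism of a vector space $W$, let $h\geq 0$, and let $u:X\to W$ vanish on $X_n$ for all $n>h$. A map $d:X_0\to W$ extends to a finitely supported $v:X\to W$ with
\begin{equation}\label{eq:recurrence}
Lv(\phi\alpha)-v(\alpha)=u(\alpha)\qquad(\alpha\in X\setminus X_0)
\end{equation}
if and only if
\begin{equation}\label{eq:R}
R_d(\alpha):=\sum_{n=0}^{h-1}L^nu(\phi^n\alpha)-L^hd(\phi^h\alpha)
\end{equation}
is zero for every $\alpha\in X_h$.
\end{lem}

\begin{proof}
Level by level, \eqref{eq:recurrence} defines exactly one extension $v$ of $d$, and iterating it $h$ times gives $v=-R_d$ on $X_h$. On $X_{h+j}$ it gives $v(\alpha)=L^jv(\phi^j\alpha)$. So if $R_d=0$, then $v$ is supported in the finite set $X_0\cup\dots\cup X_{h-1}$. If $R_d\neq0$, then $v$ has a non-zero value on every $X_{h+j}$, because $L^j$ is injective and $\phi^j$ maps $X_{h+j}$ onto $X_h$.
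\end{proof}

At a tree $\tau$ we always take $X_n=\tau_n$, $\phi\alpha=\alpha^p$, $L=M$, $u=\bc$, and $h$ the height of $f$ at $\tau$. The notation $R_{\bd}$ will refer to these choices.

\section{Twisted Mahler discrete residues}\label{sec:residues}

We now state each kind of residue and prove that it vanishes exactly when the corresponding system in Lemma~\ref{lem:local} has a finitely supported solution. At a tree $\tau$ we collect the residues of all degrees $k\geq1$ into one map $\br:\tau\to\cS$, by the rule
\begin{equation}\label{eq:dres}
\dres(f,\tau,k)=\bigl(\alpha^k\,\br_k(\alpha)\bigr)_{\alpha\in\tau}.
\end{equation}
If $\tau$ contains no pole of $f$, then $\br:=0$, and $\bv=0$ solves \eqref{eq:tree}. So in Sections~\ref{sec:non-torsion} and~\ref{sec:torsion} we assume that $\tau$ contains a pole. Our definitions are those of \cite{AZ23} in matrix notation, as we check in Section~\ref{sec:comparison}.

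\subsection{Residues at infinity}\label{sec:infinity}

\begin{defn}[cf.~{\cite[Def.~5.1]{AZ23}}]\label{defn:infinity}
The vector $\dres(f,\infty)$ has one component for each trajectory. For $\theta=\{i,ip,\dots\}$ with $p\nmid i$, let $h\geq0$ be least such that $a_{ip^n}=0$ for all $n>h$, and put
\[\dres(f,\infty)_\theta:=\sum_{n=0}^hp^{\lambda n}a_{ip^{h-n}}.\]
The component at $\theta=\{0\}$ is $a_0$ if $\lambda=0$, and is $0$ otherwise.
\end{defn}

\begin{prop}\label{prop:infinity}
The system \eqref{eq:trajectory} has a finitely supported solution if and only if $\dres(f,\infty)_\theta=0$.
\end{prop}

\begin{proof}
For $\theta=\{0\}$ the system is $(p^\lambda-1)b_0=a_0$, and the claim is clear. Otherwise the equation at $j=i$ says $b_i=-a_i$. Apply Lemma~\ref{lem:extension} to this initial value, with $X_n=\{ip^n\}$, $\phi j=j/p$, $L=p^\lambda$, and $u(j)=a_j$. The expression \eqref{eq:R} is then $\dres(f,\infty)_\theta$.
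\end{proof}

\subsection{Residues at Mahler trees: the non-torsion case}\label{sec:non-torsion}

\begin{defn}[cf.~{\cite[Def.~5.7]{AZ23}}]\label{defn:non-torsion}
For a non-torsion tree $\tau$, put
\[\br(\alpha):=\sum_{n=0}^hM^n\bc(\alpha^{p^n})\quad\text{for }\alpha\in\tau_h,\]
and $\br:=0$ elsewhere.
\end{defn}

\begin{prop}\label{prop:non-torsion}
For a non-torsion tree $\tau$, the system \eqref{eq:tree} has a finitely supported solution if and only if $\br=0$.
\end{prop}

\begin{proof}
The set $Y:=\tau\setminus\bigcup_n\tau_n$ is stable under $\alpha\mapsto\alpha^p$, contains $\rho^p$, and contains no pole of $f$. So the equations indexed by $Y$ hold if $\bv=0$ on $Y$. Conversely, they give $\bv(\alpha)=M^n\bv(\alpha^{p^n})$ for all $\alpha\in Y$ and $n\geq 0$, which forces a finitely supported $\bv$ to vanish on $Y$, since orbits do not repeat. The equation at $\rho$ then says $\bv(\rho)=-\bc(\rho)$. For this initial value \eqref{eq:R} equals $\br(\alpha)$, and Lemma~\ref{lem:extension} applies.
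\end{proof}

\subsection{Residues at Mahler trees: the torsion case}\label{sec:torsion}

\begin{defn}[cf.~{\cite[Defs.~5.11 and 5.12]{AZ23}}]\label{defn:torsion}
Let $\tau$ be a torsion tree with cycle $\cC$. If $h=0$, put $\br:=\bc$ on $\tau$. If $h\geq1$, let $\bd^0:=\cI^{(0)}(\bc)$, and define the \emph{residual average} by
\[\omega^*:=\frac1{|\tau_h|}\sum_{\alpha\in\tau_h}R_{\bd^0}(\alpha)_\lambda\quad\text{if }\lambda\geq1,\qquad\omega^*:=0\quad\text{if }\lambda\leq0.\]
With $\bd^*:=\cI^{(\omega^*)}(\bc)$, put $\br:=R_{\bd^*}$ on $\tau_h$ and, if $\lambda\geq1$, put $\br_\lambda:=\bc_\lambda-\cD(\bd^*)_\lambda$ on $\cC$. All remaining $\br_k(\alpha)$ are zero.
\end{defn}

\begin{prop}\label{prop:torsion}
For a torsion tree $\tau$, the system \eqref{eq:tree} has a finitely supported solution if and only if $\br=0$.
\end{prop}

\begin{proof}
Here the levels cover $\tau$. By Lemma~\ref{lem:extension}, a finitely supported solution exists if and only if some $\bd:\cC\to\cS$ satisfies
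\begin{equation}\label{eq:conditions}
\cD(\bd)=\bc\ \text{ on }\cC\qquad\text{and}\qquad R_{\bd}=0\ \text{ on }\tau_h.
\end{equation}
If $h=0$, then $\br=\bc$ is not zero on $\cC$, and \eqref{eq:conditions} is impossible because $R_{\bd}=-\bd$.

Let $h\geq1$. By Lemma~\ref{lem:cycle}(1), $\br=0$ says exactly that $\bd^*$ satisfies \eqref{eq:conditions}. So it suffices to show that any $\bd$ satisfying \eqref{eq:conditions} equals $\bd^*$. By Lemma~\ref{lem:cycle}(2), $\bd=\cI^{(\omega)}(\bc)$ for some $\omega$, which settles the case $\lambda\leq0$. If $\lambda\geq1$, then \eqref{eq:section} shows that $\bd-\bd^0$ is zero in degrees above $\lambda$ and is the constant $\omega$ in degree $\lambda$. Since $R_{\bd}=0$ and $M$ is triangular with $M_{\lambda,\lambda}=1$, every $\alpha\in\tau_h$ has
\[R_{\bd^0}(\alpha)_\lambda=\bigl(R_{\bd^0}(\alpha)-R_{\bd}(\alpha)\bigr)_\lambda=\bigl(M^h(\bd-\bd^0)(\alpha^{p^h})\bigr)_\lambda=\omega.\]
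Averaging gives $\omega^*=\omega$, so $\bd=\bd^*$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{mthm}
Let $\lambda\in\Z$ and $f\in\K(x)$. The vector $\dres(f,\infty)$ and the vectors $\dres(f,\tau,k)$, for all trees $\tau$ and all $k\geq1$, vanish if and only if $f$ is $\lambda$-Mahler summable.
\end{mthm}

\begin{proof}
By Propositions~\ref{prop:infinity}, \ref{prop:non-torsion}, and~\ref{prop:torsion}, these vectors vanish exactly when every system in Lemma~\ref{lem:local} has a finitely supported solution.
\end{proof}

\subsection{Comparison with the original formulas}\label{sec:comparison}

In \cite{AZ23} the residues at trees are written out coordinate by coordinate. We reproduce those formulas to confirm that only the notation has changed. They involve the \emph{Mahler coefficient} $V^s_{k,n}(\alpha)$, which is the coefficient of $(x-\alpha)^{-k}$ in the partial fraction decomposition of $(x^{p^n}-\alpha^{p^n})^{-s}$, and its value $\mathbb V^s_{k,n}:=V^s_{k,n}(1)$. The substitution $x\mapsto\alpha x$ and the definition of $M$ give, respectively,
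\begin{equation}\label{eq:dictionary}
V^s_{k,n}(\alpha)=\alpha^{k-sp^n}\,\mathbb V^s_{k,n}\qquad\text{and}\qquad p^{\lambda n}\,\mathbb V^s_{k,n}=(M^n)_{k,s}.
\end{equation}
A family of scalars $d_k(\gamma)$ in \cite{AZ23} corresponds to our $\bd_k(\gamma)=\gamma^{-k}d_k(\gamma)$. Each formula below is translated by dividing by $\alpha^k$ or $\gamma^k$ and using \eqref{eq:dictionary}.

\smallskip\noindent\emph{Non-torsion trees.} The bouquet of $f$ in \cite{AZ23} is $\tau_0\cup\dots\cup\tau_h$, and the residue at $\alpha\in\tau_h$ is $\sum_{s\geq k}\sum_{n=0}^hp^{\lambda n}V^s_{k,n}(\alpha)c_s(\alpha^{p^n})$. This is Definition~\ref{defn:non-torsion}.

\smallskip\noindent\emph{Cycle maps and sections.} The cycle map of \cite{AZ23} sends $(d_k(\gamma))$ to
\[\tilde c_k(\gamma)=-d_k(\gamma)+p^\lambda\sum_{s\geq k}V^s_{k,1}(\gamma)d_s(\gamma^p),\]
which is $\cD$. With $\kappa_{k,j}$ as in \eqref{eq:J}, the $0$-section is given there by
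\[d_k(\gamma)=\gamma^k\sum_{j=0}^{e-1}\kappa_{k,j}\gamma^{-kp^j}\Bigl(c_k(\gamma^{p^j})-p^\lambda\sum_{s>k}V^s_{k,1}(\gamma^{p^j})d_s(\gamma^{p^{j+1}})\Bigr),\]
which is \eqref{eq:section} with $\omega=0$. For $\lambda\geq1$ the $\omega$-section is obtained by adding $\omega w$, where $w_k=0$ for $k>\lambda$, $w_\lambda(\gamma)=\gamma^\lambda$, and
\[w_k(\gamma)=-p^\lambda\gamma^k\sum_{j=0}^{e-1}\sum_{s>k}\kappa_{k,j}\mathbb V^s_{k,1}\gamma^{-sp^{j+1}}w_s(\gamma^{p^{j+1}})\qquad\text{for }k<\lambda.\]
These conditions are \eqref{eq:section} with $(\bc,\omega)=(0,1)$. Since the solution of \eqref{eq:section} is linear in $(\bc,\omega)$, the two $\omega$-sections agree.

\smallskip\noindent\emph{Torsion trees.} The residue at $\gamma\in\cC$ in \cite{AZ23} is $c_k(\gamma)$ if $h=0$, and is $c_\lambda(\gamma)-\tilde c_\lambda(\gamma)$, in degree $\lambda$ only, if $h\geq1$. This matches Definition~\ref{defn:torsion}. For $h\geq1$ and $\alpha\in\tau_h$, put $\gamma:=\alpha^{p^{h+e-1}}\in\cC$. The residue at $\alpha$, divided by $\alpha^k$, is $P_k(\alpha)-Q_k(\gamma)$, where
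\begin{align*}
P_k(\alpha)&=\sum_{s\geq k}\sum_{n=0}^{h-1}p^{\lambda n}\mathbb V^s_{k,n}\alpha^{-sp^n}c_s(\alpha^{p^n}),\\
Q_k(\gamma)&=p^{\lambda(h-1)}\sum_{s\geq k}\mathbb V^s_{k,h-1}\gamma^{-s}\bigl(\tilde c_s(\gamma)+d_s(\gamma)\bigr).
\end{align*}
Thus $P(\alpha)=\sum_{n<h}M^n\bc(\alpha^{p^n})$ and, because $\gamma^p=\alpha^{p^h}$,
\[Q(\gamma)=M^{h-1}\bigl(\cD(\bd)+\bd\bigr)(\gamma)=M^h\bd(\alpha^{p^h}).\]
So $P(\alpha)-Q(\gamma)=R_{\bd}(\alpha)$. The residual average of \cite{AZ23} is the average of $P_\lambda$ over $\tau_h$ minus the average of $Q_\lambda$ over $\cC$, computed with $\bd=\bd^0$. This is $\omega^*$, since each $\gamma\in\cC$ comes from exactly $(p-1)p^{h-1}$ points $\alpha\in\tau_h$.

\smallskip\noindent\emph{Range of degrees.} In \cite{AZ23} the degrees are cut off at the largest order $m$ of a pole of $f$ in $\tau$. This changes nothing. Indeed, $\bc$ and $\bd^0$ vanish in degrees above $m$, so $\omega^*=0$ if $\lambda>m$. Hence $\bd^*$ and $\br$ always vanish in degrees above $m$, by \eqref{eq:section} and \eqref{eq:triangular}.

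\begin{rem}\label{rem:initial}
The recursion for the $0$-section in \cite[Def.~3.5]{AZ23} is started by declaring $d_k=0$ for each $k$ such that $c_k$ vanishes on $\cC$. This must be read as applying when $c_s$ vanishes on $\cC$ for all $s\geq k$, and we have read it so. That is the reading under which \cite[Prop.~3.6]{AZ23} is proved. With the literal one the theorem would fail, as Example~\ref{eg:initial} shows.
\end{rem}

\section{Examples}\label{sec:examples}

Both examples concern the tree containing $1$, where $\cC=\{1\}$ and $T=1$, and both have $h=1$. The first shows the role of the residual average. The second justifies Remark~\ref{rem:initial}.

\begin{eg}\label{eg:average}
Let $p=3$ and $\lambda=1$, let $\zeta$ be a primitive cube root of unity, and let
\[f=\frac{t_0}{x-1}+\frac{t_1\zeta}{x-\zeta}+\frac{t_2\zeta^2}{x-\zeta^2},\qquad(t_1,t_2)\neq(0,0).\]
Only degree $1$ occurs, and there $M=1$, $J_1=0$, and $\bc_1(\zeta^i)=t_i$. So $\cI^{(\omega)}(\bc)=\omega$, and \eqref{eq:conditions} reads $t_0=0$ and $t_1=t_2=\omega$. The residual average $\omega^*=(t_1+t_2)/2$ is the only value of $\omega$ that can work. The residues at $1,\zeta,\zeta^2$ are
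\[t_0,\qquad\zeta\,\frac{t_1-t_2}2,\qquad\zeta^2\,\frac{t_2-t_1}2.\]
When they vanish, $f=\Delta_1\bigl(t_1/(x-1)\bigr)$. This is one of the exceptions to the dispersion criterion noted in \cite[Rem.~4.3]{AZ23}.
\end{eg}

\begin{eg}\label{eg:initial}
Let $p=2$ and $\lambda=0$, and let
\[f=\Delta_0\Bigl(\frac4{(x-1)^2}-\frac2{x-1}\Bigr)=-\frac3{(x-1)^2}+\frac1{(x+1)^2}+\frac2{x+1}.\]
In degrees $1$ and $2$ we have
\[M=\begin{pmatrix}1/2&-1/4\\0&1/4\end{pmatrix},\qquad\bc(1)=\begin{pmatrix}0\\-3\end{pmatrix},\qquad\bc(-1)=\begin{pmatrix}-2\\1\end{pmatrix}.\]
The recursion \eqref{eq:section} gives $\bd_2=4$ and $\bd_1=-2$, so $\br(-1)=\bc(-1)-M\bd(1)=0$, as the theorem predicts. Had we put $\bd_1=0$ on the grounds that $c_1(1)=0$, this summable function would have had a non-zero residue of degree $1$ at $-1$.
\end{eg}

\end{document}
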